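\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\pd}{\partial}
\newcommand{\lsm}{\lesssim}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[gKdV with a rough nonlinearity]{The optimal Sobolev threshold for the generalized KdV equation with a rough power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generalized Korteweg--de Vries equation
\[
\pd_tu+\pd_x^3u+\pd_xF(u)=0,\qquad F(u)=\lambda|u|^\alpha u\quad\text{or}\quad F(u)=\lambda|u|^{\alpha+1},
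\]
on the line and on the circle, and ask how regular its solutions can be when $F$ is not smooth. We prove the following.

1) If $\max\{1,\frac1\alpha\}<s<\alpha+\frac72$, the equation is locally well-posed in $H^s$, with unconditional uniqueness and with Lipschitz dependence in $L^2$.

2) If $F$ is not a polynomial, no datum with a simple zero has a solution in $H^{\alpha+\frac72}$.

3) On the circle, Lipschitz dependence in $L^2$ fails on bounded subsets of $H^s$ when $s<\frac1\alpha$.

Thus $\alpha+\frac72$ is the exact upper threshold for every non-polynomial $F$ with $\alpha>\frac{\sqrt{65}-7}{4}\approx0.266$. The proof uses a normal form estimate for the Airy equation with a coefficient that has no spatial regularity, short-time Strichartz estimates, and an inequality for roots of Sobolev functions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
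\begin{equation}\label{eq:gKdV}
\left\{\begin{aligned}
&\pd_tu+\pd_x^3u+\pd_xF(u)=0,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
where $u$ is real-valued, $x$ belongs to $\X=\R$ or $\X=\T=\R/2\pi\mathbb Z$, and
\[
F(y)=\lambda|y|^\alpha y\quad\text{or}\quad F(y)=\lambda|y|^{\alpha+1},\qquad \alpha>0,\quad\lambda\in\R\setminus\{0\}.
\]
Fractional powers occur in applications. The case $\alpha=\frac12$ is the Schamel equation for ion-acoustic waves with trapped electrons \cite{Sc}, and equations of this type also describe long waves in granular chains \cite{JP}.

For smooth $F$, the equation is locally well-posed in $H^s$ for all large $s$ by the work of Kato \cite{Ka83}, and research has concentrated on lowering $s$. We mention Kenig, Ponce and Vega \cite{KPV93} on the line, and Bourgain \cite{Bo}, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, and Molinet and Tanaka \cite{MT} on the circle. If $F$ is not smooth, two further questions arise.

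The first is how large $s$ can be. For the Schr\"odinger equation with nonlinearity $|u|^{p-1}u$, this question goes back to Kato \cite{Ka87} and Tsutsumi \cite{Ts}. Cazenave, Dickstein and Weissler \cite{CDW} showed that the regularity is indeed limited. Pineau and Taylor \cite{PT} then proved that the threshold is $p+\frac52$ for $p\ge\frac32$. They proposed a general rule: the threshold should be the Sobolev regularity of the nonlinear term plus the order of the dispersion. They conjectured that this extends to equations with derivative nonlinearities, to which their semilinear scheme does not directly apply. For \eqref{eq:gKdV} the rule predicts
\[
\Big(\alpha+\frac32\Big)-1+3=\alpha+\frac72 .
\]

The second question is whether, for $\alpha<1$, there is any admissible $s$ at all. Now $F'$ is only H\"older continuous, and the usual estimate for the difference of two solutions breaks down at their zeros. Linares, Miyazaki and Ponce \cite{LMP} pointed out this obstruction in Sobolev spaces. They proved local well-posedness in a weighted class of data satisfying $|u_0(x)|\gtrsim\langle x\rangle^{-m}$. Friedman, Ria\~no, Roudenko, Son and Yang \cite{FRRSY} extended this to fractional weights. Such a lower bound excludes all data with a zero, and also the solitary waves. The same difficulty appears for the logarithmic KdV equation \cite{CP}.

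We confirm the predicted threshold, on both the line and the circle, in a range of powers that extends well below $\alpha=1$.

\subsection{Main results}
Throughout the paper we write
\[
p=\alpha+1,\qquad \beta=\min\{\alpha,1\},\qquad q=2+\beta .
\]

\begin{definition}[Solutions]
A solution on a compact interval $I$ is a real function $u\in L^\infty(I;H^1(\X))$ that satisfies the equation in the sense of distributions. Such a function belongs to $C(I;L^2)$, so its initial value is well defined.
\end{definition}

\begin{thm}\label{thm:wp}
Let $\X=\R$ or $\T$, and let
\[
\frac1\beta<s<\alpha+\frac72 .
\]
For every $R>0$ there is $T>0$ such that the following hold for data with $\|u_0\|_{H^s}\le R$.

(1) The problem \eqref{eq:gKdV} has a solution $u\in C([0,T];H^s)$.

(2) For each $r>\frac1\beta$, there is no other solution in $L^\infty([0,T];H^r)$.

(3) The map $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T];H^s)$, and any two of these solutions satisfy
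\begin{equation}\label{eq:Lip}
\|u-\tilde u\|_{L^\infty([0,T];L^2)}\le2\|u_0-\tilde u_0\|_{L^2}.
\end{equation}
\end{thm}

The upper bound on $s$ cannot be improved.

\begin{thm}\label{thm:non}
Let $\X=\R$ or $\T$, let $\alpha>0$, and assume that $F$ is not a polynomial. Suppose that $u_0\in H^{\alpha+\frac72}$ satisfies $u_0(x_0)=0$ and $u_0'(x_0)\ne0$ for some $x_0$. Then for no $T>0$ does \eqref{eq:gKdV} have a solution in $L^\infty([0,T];H^{\alpha+\frac72})$.
\end{thm}

On the circle, the bound $s>\frac1\alpha$ is also natural.

\begin{thm}\label{thm:lip}
Let $\X=\T$, $\alpha>0$, $0\le s<\frac1\alpha$ and $T>0$. There are pairs $u_n\neq\tilde u_n$ of smooth positive solutions that tend to zero in $C([0,T];H^s)$ and satisfy
\[
\frac{\|u_n(T)-\tilde u_n(T)\|_{L^2}}{\|u_n(0)-\tilde u_n(0)\|_{L^2}}\longrightarrow\infty .
\]
\end{thm}

\begin{remark}
We add some comments on these statements.
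\begin{enumerate}
\item The range in Theorem \ref{thm:wp} is non-empty exactly when $\alpha>\alpha_0:=\frac{\sqrt{65}-7}{4}$. No weight, sign condition or smallness is required. For the Schamel equation the range is $2<s<4$, and small $C_c^\infty$ data can leave $H^4$ immediately.
\item For $\X=\T$ and $\alpha<1$, the three theorems decide for every $s\geq0$ whether existence and \eqref{eq:Lip} can hold together, except at $s=\frac1\alpha$ when $\alpha>\alpha_0$. If $\alpha\le\alpha_0$, one of the two fails for every $s\geq0$.
\item Theorem \ref{thm:lip} concerns Lipschitz dependence only, and does not assert non-uniqueness. We do not claim that the lower bound on $s$ is optimal on the line or for $\alpha>1$, and we do not study global existence.
\end{enumerate}
\end{remark}

\subsection{The main difficulty and our method}
The difference of two solutions satisfies
\begin{equation}\label{eq:lin0}
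\pd_tw+\pd_x^3w+\pd_x(aw)=0,
\end{equation}
where $a$ behaves like $|u|^\alpha$. The energy method asks for $\pd_xa\in L^1_tL^\infty_x$. For $\alpha<1$ this fails at every simple zero of $u$, however smooth $u$ is.

We never differentiate $a$ in $x$. The commutator term $\int a\,\pd_x(w^2)\,dx$ in the energy identity has the symbol $\xi_1+\xi_2$, which vanishes wherever the phase $\xi_1^3+\xi_2^3$ does. Their quotient is
\[
\frac{\xi_1+\xi_2}{\xi_1^3+\xi_2^3}=\frac1{\xi_1^2-\xi_1\xi_2+\xi_2^2},
\]
so an integration by parts in time gains two derivatives. This is a normal form in the sense of Shatah \cite{Sh} and of Babin, Ilyin and Titi \cite{BIT}. The device of dividing a commutator symbol by the phase, in order to keep derivatives off a rough coefficient, is used by Bai, Lian and Wu \cite{BLW} for Schr\"odinger equations with time-independent potentials. Our coefficient depends on time and cannot be differentiated in $t$ either. We therefore average it in time at a scale that depends on the frequency. The outcome is that slightly more than $\frac13$ of a time derivative of $a$, in an integral norm, is enough.

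An $H^s$ solution has $\frac s3$ time derivatives. One expects $|u|^\alpha$ to have $\frac{\alpha s}3$ of them, which explains the condition $\alpha s>1$. For $s>3$ this does not follow from H\"older continuity. We obtain what is needed from an inequality for $\sgn(u)|u|^{1/\theta}$, Lemma \ref{lem:root}, which is in the spirit of Bourdaud and Meyer \cite{BM} and of Lions and Villani \cite{LV}.

To bound the $H^s$ norm we measure regularity in time, as in \cite{Ka87,Ts,PT}. The derivative in the nonlinearity is handled as follows. The primitive $z$ of a higher time difference $\Delta_h^ku$ solves the adjoint of \eqref{eq:lin0}, with a source term that carries no derivative. So the $L^2$ estimate for \eqref{eq:lin0} also controls $z$. With $h\sim N^{-3}$, this controls the part of $u$ at frequency $N$.

\subsection{Organization of the paper}
Section 2 fixes the notation and collects the tools. Section 3 treats \eqref{eq:lin0}. Theorem \ref{thm:wp} is proved in Section 4, and Theorems \ref{thm:non} and \ref{thm:lip} in Section 5. The Appendix contains the proof of the inequality for roots.

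\section{Preliminary}

\subsection{Notations}
We write $I=[0,T]$ with $0<T\le1$, and
\[
I_h=[0,T-h],\qquad \Delta_hf(t)=f(t+h)-f(t).
\]
Space-time norms are taken over $I\times\X$, or over $I_{kh}\times\X$ for expressions that involve $\Delta_h^k$. Implicit constants never depend on $T$ or $h$. The exponent conjugate to $m$ is $m'$, and $\langle\cdot,\cdot\rangle$ is the $L^2_x$ pairing. The Airy group $S(t)=e^{-t\pd_x^3}$ has the symbol $e^{it\xi^3}$.

Fix an even $\chi\in C_c^\infty((-2,2))$ that equals $1$ on $[-1,1]$. For $N\in\{1,2,4,\dots\}$, let $P_{\le N}$ have the symbol $\chi(\xi/N)$. Put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\geq2$. Sums over $N$ and $M$ are dyadic.

The letter $J$ denotes either the identity or the orthogonal projection $J_K$ onto the frequencies $|\xi|\le K$. All estimates are uniform in $K$. Finally, for $\nu\ge1$ we set
\[
V_\nu(y)=\sgn(y)|y|^{1/\nu}.
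\]

\subsection{Basic lemmas}
We use the following theorem of Bourdaud, Moussai and Sickel \cite{BMS}. If $\sigma>\frac32$, $G\in H^\sigma_{\rm loc}(\R)$ and $G(0)=0$, then $g\mapsto G(g)$ maps bounded sets of real functions in $H^\sigma(\R)$ to bounded subsets of $H^\sigma(\R)$. The same holds on $\T$, as one sees by multiplying $g$ by a cut-off. Our $F$ belongs to $H^\sigma_{\rm loc}$ for all $\sigma<p+\frac12$. Together with the chain rule in $H^1$, this gives the next lemma.

\begin{lem}[Composition]\label{lem:comp}
Suppose that either $\sigma\le1\le r$, or $r>\frac32$, $\sigma\le r$ and $\sigma<p+\frac12$. Then $g\mapsto F(g)$ maps bounded subsets of $H^r(\X)$ to bounded subsets of $H^\sigma(\X)$.
\end{lem}

The following estimate combines the counting argument of \cite{Zy,Bo} with the use of frequency-dependent time intervals, as in \cite{BGT,KT,MT}.

\begin{lem}[Short-time Strichartz estimate]\label{lem:str}
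Let $w\in L_t^\infty L_x^2$ and $f\in L^2_{t,x}$ satisfy $\pd_tw+\pd_x^3w=\pd_xf$ on $I\times\X$. Then for $2\le m\le3$,
\[
\|w\|_{L^m_{t,x}}\lsm T^{\frac3m-1}\big(\|w\|_{L^\infty_tL^2_x}+\|f\|_{L^2_{t,x}}\big).
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:L4}
\|S(t)P_Ng\|_{L^4([-1/N,1/N]\times\X)}\lsm N^{-\frac14}\|P_Ng\|_{L^2}.
\end{equation}
For $N=1$ this is Bernstein's inequality. For $N\ge2$ it suffices to treat a complex-valued $g$ with spectrum in $[N/2,2N]$. Take a Schwartz function $\eta$ with $|\eta|\ge1$ on $[-1,1]$ and with $\widehat\eta$ compactly supported. Up to a constant, the space-time Fourier transform of $\eta(Nt)(S(t)g)^2$ is
\[
N^{-1}\int_{\xi_1+\xi_2=\xi}\widehat\eta\Big(\frac{\tau-\xi_1^3-\xi_2^3}{N}\Big)\widehat g(\xi_1)\widehat g(\xi_2)\,d\xi_1,
\]
with the counting measure if $\X=\T$. We have $\xi_1^3+\xi_2^3=\frac14\xi^3+\frac34\xi(\xi_1-\xi_2)^2$ and $\xi\sim N$. Hence, for fixed $(\tau,\xi)$, the integrand is supported on a set of measure $O(1)$. The Cauchy--Schwarz inequality and Plancherel's theorem give \eqref{eq:L4}.

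Let $N\ge1/T$, and divide $I$ into intervals $Q$ of length between $\frac1{2N}$ and $\frac1N$. For $t_0\in Q$, Duhamel's formula, H\"older's inequality and \eqref{eq:L4} give
\[
\|P_Nw\|_{L^2(Q;L^4)}\lsm N^{-\frac12}\|P_Nw(t_0)\|_{L^2}+\|P_Nf\|_{L^2(Q;L^2)}.
\]
We square, average over $t_0\in Q$, and sum over $Q$. This yields
\[
\|P_Nw\|_{L^2_tL^4_x}\lsm\|P_Nw\|_{L^2_{t,x}}+\|P_Nf\|_{L^2_{t,x}}.
\]
For $N<1/T$ we argue on the single interval $I$ and get
\[
\|P_Nw\|_{L^2_tL^4_x}\lsm\|P_Nw(0)\|_{L^2}+(TN)^{\frac34}\|P_Nf\|_{L^2_{t,x}}.
\]
By the Littlewood--Paley inequality, $\|w\|_{L^2_tL^4_x}\lsm\|w\|_{L^\infty_tL^2_x}+\|f\|_{L^2_{t,x}}$. Interpolation with $L^\infty_tL^2_x$ gives the same bound in $L^{m/(m-2)}_tL^m_x$. Since $\frac m{m-2}\ge m$, H\"older's inequality in time finishes the proof.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lem}[Roots of Sobolev functions]\label{lem:root}
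Let $0<\theta-1<\kappa<\frac1q$. For real $f\in W^{1,q}(I)$ put
\[
\mathcal N(f)=\int_I\int_I\frac{|f'(t)-f'(t')|^q}{|t-t'|^{1+q\kappa}}\,dt\,dt'+T^{-q\kappa}\int_I|f'|^q\,dt .
\]
Then for $0<h<T$,
\[
\int_{I_h}|\Delta_hV_\theta(f)|^{q\theta}\,dt\lsm h^{q\theta}\mathcal N(f).
\]
\end{lem}

It will be combined with two pointwise bounds.

\begin{lem}\label{lem:point}
Let $1\le\nu\le\frac2{1+\beta}$, let $y,y'$ lie in a bounded set, and put $D=|V_\nu(y')-V_\nu(y)|^\nu$. Then
\[
|F'(y')-F'(y)|\lsm D^\beta,\qquad |F(y')-F(y)-F'(y)(y'-y)|\lsm D^{1+\beta}.
\]
\end{lem}

\begin{proof}
If $\beta=1$, then $\nu=1$ and $F'$ is locally Lipschitz. Let $\beta=\alpha<1$ and $y\neq y'$. Put $m=\max\{|y|,|y'|\}$ and $e=|y-y'|/m\le2$. Then $D\sim me^\nu$, and the two left-hand sides are $O(m^\beta e)$ and $O(m^{1+\beta}e^2)$. This follows from the mean value theorem when $e\le\frac12$, and from the sizes of the terms otherwise. It remains to note that $\nu\beta\le1$ and $\nu(1+\beta)\le2$.
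\end{proof}

\section{The linear equation with a rough coefficient}

In this section $a$ is a real function on $I\times\X$ such that, for some $A\ge1$ and $\gamma>\frac13$,
\begin{equation}\label{eq:a}
\|a\|_{L^\infty_{t,x}}\le A,\qquad\|\Delta_ha\|_{L^{q/\beta}_{t,x}}\le Ah^\gamma\quad(0<h<T).
\end{equation}

\begin{prop}\label{prop:lin}
There is $T_0=T_0(A,\gamma)>0$ with the following property. If $T\le T_0$ and a real function $w=Jw\in L^\infty(I;H^1)$ solves
\begin{equation}\label{eq:lin}
\pd_tw+\pd_x^3w+\pd_xJ(aw)=0,
\end{equation}
then $\|w(t_2)\|_{L^2}\le2\|w(t_1)\|_{L^2}$ for all $t_1,t_2\in I$.
\end{prop}

\begin{proof}
Let $W=\|w\|_{L^\infty_tL^2_x}$. Lemma \ref{lem:str} gives $\|w\|_{L^q_{t,x}}\lsm AW$. Since $w\in L^\infty_tH^1_x$, regularization in frequency justifies the identity
\[
\|w(t_2)\|_{L^2}^2-\|w(t_1)\|_{L^2}^2=\int_{t_1}^{t_2}\!\!\int a\,\pd_x(w^2)\,dx\,dt.
\]
Let $N_0$ be the least dyadic number with $N_0\ge T^{-1/3}$. We write
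\[
w^2=(P_{\le N_0}w)^2+\sum_{N>N_0}\Pi_N,\qquad\Pi_N=(P_{\le N}w)^2-(P_{\le N/2}w)^2,
\]
where the series converges in $L^1_tW^{1,1}_x$. The first term contributes $O(TN_0AW^2)=O(T^{2/3}AW^2)$.

Fix $N>N_0$. Let $B_N$ be the symmetric bilinear multiplier with symbol $N^{-2}b(\xi_1/N,\xi_2/N)$, where
\[
b(\xi_1,\xi_2)=\frac{\chi(\xi_1)\chi(\xi_2)-\chi(2\xi_1)\chi(2\xi_2)}{\xi_1^2-\xi_1\xi_2+\xi_2^2}.
\]
The numerator vanishes near the origin, so $b\in C_c^\infty(\R^2)$. Thus $N^2B_N(f,g)$ is an integral of products of translates of $f$ and $g$ against an integrable kernel. Consequently
\begin{equation}\label{eq:B}
\|B_N(f,g)\|_{L^{m/2}}+N^{-1}\|B_N(f,\pd_xg)\|_{L^{m/2}}\lsm N^{-2}\|f\|_{L^m}\|g\|_{L^m},\qquad m\ge2.
\end{equation}
By \eqref{eq:lin} and the factorization of $\xi_1^3+\xi_2^3$,
\begin{equation}\label{eq:nf}
\pd_x\Pi_N=\pd_tB_N(w,w)+2B_N\big(w,\pd_xJ(aw)\big).
\end{equation}

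Put $h=N^{-3}<T$. The times in $[T-h,T]$ contribute at most $O(hNAW^2)=O(N^{-2}AW^2)$ to the integral of $a\,\pd_x\Pi_N$. On $I_h$ define
\[
a_N(t)=\frac1h\int_t^{t+h}a(t')\,dt'.
\]
Then \eqref{eq:a} gives
\[
\|a_N\|_{L^\infty_{t,x}}\le A,\qquad\|a-a_N\|_{L^{q/\beta}_{t,x}}+h\|\pd_ta_N\|_{L^{q/\beta}_{t,x}}\le2AN^{-3\gamma}.
\]
The exponents $\frac q\beta$ and $\frac q2$ are conjugate. Hence, over any subinterval of $I_h$,
\[
\Big|\iint(a-a_N)\,\pd_x\Pi_N\Big|\lsm AN^{1-3\gamma}\|w\|_{L^q_{t,x}}^2 .
\]
In the remaining integral we insert \eqref{eq:nf} and integrate by parts in time. By \eqref{eq:B},
\[
\Big|\iint a_N\,\pd_x\Pi_N\Big|\lsm AN^{-2}W^2+AN^{1-3\gamma}\|w\|_{L^q_{t,x}}^2+A^2N^{-1}W^2 .
\]
The three terms come from the endpoints, from $\pd_ta_N$, and from the last term of \eqref{eq:nf}.

Summing over $N>N_0$, with $\varepsilon=\min\{3\gamma-1,1\}$, we obtain
\[
\big|\|w(t_2)\|_{L^2}^2-\|w(t_1)\|_{L^2}^2\big|\lsm A^3T^{\varepsilon/3}W^2 .
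\]
For small $T$ the left-hand side is at most $\frac34W^2$. Then $\|w(t_1)\|_{L^2}\ge\frac12W$ for every $t_1$.
\end{proof}

\begin{cor}\label{cor:dual}
Let $T\le T_0$, $J=J_K$, $2\le m\le3$ and $G\in L^{m'}_{t,x}$. Suppose that a real function $z\in C^1(I;JL^2)$ solves
\[
\pd_tz+\pd_x^3z+J(a\,\pd_xz)=JG.
\]
Then $\|z\|_{L^\infty_tL^2_x}\le2\|z(0)\|_{L^2}+CA\|G\|_{L^{m'}_{t,x}}$.
\end{cor}

\begin{proof}
Fix $t_0\in I$. The equation \eqref{eq:lin} is a linear ODE in $JL^2$, so it has a solution with $w(t_0)=z(t_0)$. The two equations give $\frac d{dt}\langle z,w\rangle=\langle G,w\rangle$. Therefore
\[
\|z(t_0)\|_{L^2}^2\le\|z(0)\|_{L^2}\|w(0)\|_{L^2}+\|G\|_{L^{m'}_{t,x}}\|w\|_{L^m_{t,x}}.
\]
Now apply Proposition \ref{prop:lin} and Lemma \ref{lem:str} to $w$.
\end{proof}

\section{The proof of Theorem \ref{thm:wp}}

In this section $\frac1\beta<\alpha+\frac72$, and in particular $\beta>\frac14$. We treat \eqref{eq:gKdV} and its Galerkin approximations together, by considering
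\begin{equation}\label{eq:J}
\pd_tu+\pd_x^3u+\pd_xJF(u)=0,\qquad u=Ju .
\end{equation}
The letter $\Lambda$ denotes a bound for the Sobolev norm of the solutions under consideration. Constants implicit in $\lsm$ may depend on $\Lambda$, while $C_0$ and $C_1$ do not.

\subsection{Time regularity and uniqueness}

\begin{lem}\label{lem:time}
Let $1<r<\alpha+\frac72$, $0<\theta<\min\{\frac r3,\frac3q\}$ and $\nu=\max\{1,\theta\}$. Let $u$ be a convex combination of two solutions of \eqref{eq:J}, each bounded by $\Lambda$ in $L^\infty_tH^r_x$. Then $D_h:=|\Delta_hV_\nu(u)|^\nu$ satisfies
\[
\|D_h\|_{L^q_{t,x}}\lsm h^\theta,\qquad0<h<T.
\]
\end{lem}

\begin{proof}
First let $u$ be a single solution. Since $\pd_xF(u)$ is bounded in $L^2_x$, Duhamel's formula gives
\begin{equation}\label{eq:du}
\|\Delta_hu\|_{L^\infty_tL^2_x}\lsm h^{\min\{r/3,1\}}.
\end{equation}
As $|\Delta_hF(u)|\lsm|\Delta_hu|$, Lemma \ref{lem:str} gives the same bound in $L^q_{t,x}$. This bound passes to convex combinations, which settles the case $\theta\le1$.

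Now let $\theta>1$. Then $\beta=\alpha<1$ and $r>3$. Put $\mu=\frac{r-3}3\in(0,\frac12)$. For a single solution $u$, let $v=\pd_tu$ and $a=F'(u)$. By Lemma \ref{lem:comp}, $v$ is bounded in $L^\infty_tH^{3\mu}_x$, and it solves $\pd_tv+\pd_x^3v=-\pd_xJ(av)$. Hence $\|P_{\le N}\pd_tv\|_{L^2}\lsm N^{3-3\mu}$. Splitting at $N\sim h^{-1/3}$, we find
\[
\|\Delta_hv\|_{L^\infty_tL^2_x}\lsm h^\mu.
\]
By Bernstein's inequality, for every $\rho<\min\{1,\frac13(r-\frac12)\}$,
\[
\|\Delta_hu\|_{L^\infty_{t,x}}\lsm\sum_MM^{\frac12-r}\min\{1,hM^3\}\lsm h^\rho .
\]
We can choose $\rho$ so that $\beta\rho\ge\mu$. Indeed, $\mu<\frac13(\beta+\frac12)<\beta$ because $\beta>\frac14$, and $r-3\le\frac16(r-\frac12)$ when $r\le\frac72$. So $\|\Delta_ha\|_{L^\infty_{t,x}}\lsm h^\mu$, and therefore $\|\Delta_h(av)\|_{L^\infty_tL^2_x}\lsm h^\mu$. Lemma \ref{lem:str}, applied to $\Delta_hv$ and to $v$, gives
\[
\|\Delta_hv\|_{L^q_{t,x}}\lsm h^\mu,\qquad\|v\|_{L^q_{t,x}}\lsm T^{\frac3q-1}.
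\]
These two bounds also pass to convex combinations.

Choose $\kappa$ with $\theta-1<\kappa<\min\{\mu,\frac3q-1\}$. Then $\kappa<\frac1q$, and
\[
\int_\X\mathcal N(u(\cdot,x))\,dx=2\int_0^T\frac{\|\Delta_hv\|_{L^q_{t,x}}^q}{h^{1+q\kappa}}\,dh+T^{-q\kappa}\|v\|_{L^q_{t,x}}^q\lsm1 .
\]
We conclude by applying Lemma \ref{lem:root} for almost every $x$ and integrating.
\end{proof}

Since $\frac3q\le\frac2{1+\beta}$, Lemma \ref{lem:point} applies to the exponent $\nu$ above. It gives
\begin{equation}\label{eq:coef}
\|\Delta_hF'(u)\|_{L^{q/\beta}_{t,x}}\lsm h^{\beta\theta}.
\end{equation}
If $r>\frac1\beta$, we can arrange that $\beta\theta>\frac13$, because $\beta>\frac14$ is equivalent to $\frac{3\beta}q>\frac13$. Then $a=F'(u)$ satisfies \eqref{eq:a}, with $A$ and $\gamma$ independent of $T$.

\begin{proof}[\bf Proof of uniqueness and of \eqref{eq:Lip}]
Let $u,\tilde u\in L^\infty_tH^r_x$ be solutions, with $r>\frac1\beta$. We may assume that $r<\alpha+\frac72$. Their difference solves \eqref{eq:lin} with $J$ the identity and
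\[
a=\int_0^1F'\big(\tau u+(1-\tau)\tilde u\big)\,d\tau .
\]
By \eqref{eq:coef} and Minkowski's inequality, $a$ satisfies \eqref{eq:a}. Proposition \ref{prop:lin} gives \eqref{eq:Lip} on every interval whose length is small in terms of the two $L^\infty_tH^r_x$ norms. Iteration gives uniqueness on any interval.
\end{proof}

\subsection{The a priori estimate}
Fix $\frac1\beta<s<\alpha+\frac72$. Let $k$ be the least integer such that $k\ge2$ and $3k>s+1$, and put $n=k-1$. For a small $\delta>0$, depending only on $s$ and $\alpha$, set
\[
\sigma=\max\{s-2,0\}+\delta.
\]
We take $\delta\le\min\{1,3k-s-1\}$ so small that
\[
3(n-1)<\sigma<3n,\qquad\sigma<\min\{s,p+\tfrac12\}.
\]
It will be reduced further in Section \ref{sec:nl}. As in \cite{Tao}, we attach to $u_0\in H^s$ the frequency envelope
\[
c_N=\sum_M\min\Big\{\frac MN,\frac NM\Big\}^{\delta}M^s\|P_Mu_0\|_{L^2},\qquad\|c_N\|_{\ell^2}\sim\|u_0\|_{H^s}.
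\]

\begin{prop}\label{prop:apriori}
Let $J=J_K$, and let $u$ solve \eqref{eq:J} with $u(0)=Ju_0$ and $\|u\|_{L^\infty(I;H^s)}\le\Lambda$. If $T$ is small in terms of $\Lambda$, then for all $N$ and all $t\in I$,
\begin{equation}\label{eq:env}
N^s\|P_Nu(t)\|_{L^2}\le C_0c_N+C(\Lambda)N^{-\delta}\min\{1,TN^3\}.
\end{equation}
\end{prop}

The nonlinearity enters through the following lemma.

\begin{lem}\label{lem:nl}
Let $u$ be as in Proposition \ref{prop:apriori}. Put
\[
f=JF(u),\qquad G_h=\Delta_h^kF(u)-F'(u)\Delta_h^ku .
\]
If $\delta$ is small enough, then
\begin{gather}
\|\pd_t^jf\|_{L^\infty_tH^{\sigma-3j}_x}\lsm1\quad(0\le j<n),\qquad\|\Delta_h^nf\|_{L^\infty_tL^2_x}\lsm h^{\sigma/3},\label{eq:f}\\
\|G_h\|_{L^{m'}_{t,x}}\lsm h^{(s+1+\delta)/3}.\label{eq:G}
\end{gather}
Here $m=q$ if $s<5$, and $m=2$ if $s\ge5$.
\end{lem}

We postpone its proof and first derive the proposition.

\begin{proof}[\bf Proof of Proposition \ref{prop:apriori}]
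By \eqref{eq:f}, $\|P_Nf\|_{L^2}\lsm N^{2-s-\delta}$. Duhamel's formula then gives
\begin{equation}\label{eq:short}
\|P_Nu(t')-S(t'-t)P_Nu(t)\|_{L^2}\lsm|t'-t|N^{3-s-\delta},\qquad t,t'\in I.
\end{equation}
Let $h=(2N)^{-3}$. If $N=1$ or $kh\ge T$, then $TN^3\lsm1$, and \eqref{eq:env} follows from \eqref{eq:short}. So we assume that $N\ge2$ and $kh<T$, in which case $TN^3\gtrsim1$.

Write $u=S(t)u(0)+\pd_xy$, where $y(t)=-\int_0^tS(t-\tau)f(\tau)\,d\tau$. Let $\mathcal M_h$ be the multiplier with the bounded symbol $(e^{ih\xi^3}-1)^k/(i\xi)$, extended by $0$ at $\xi=0$. On $I_{kh}$ define
\[
z=\mathcal M_hS(t)u(0)+\Delta_h^ky .
\]
Then $\pd_xz=\Delta_h^ku$ and $\pd_tz+\pd_x^3z=-\Delta_h^kf$. In other words,
\begin{equation}\label{eq:z}
\pd_tz+\pd_x^3z+J\big(F'(u)\,\pd_xz\big)=-JG_h .
\end{equation}

We next estimate $z(0)$. Its linear part satisfies, with constants independent of $\Lambda$,
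\[
\|\mathcal M_hu(0)\|_{L^2}\le C\sum_MM^{-1}\min\Big\{1,\frac MN\Big\}^{3k}\|P_Mu_0\|_{L^2}\le CN^{-s-1}c_N .
\]
For the other part, note that $\Delta_hy=(S(h)-1)y+e$, where
\[
e(t)=-\int_0^hS(h-\tau)f(t+\tau)\,d\tau.
\]
Iterating this identity and using $y(0)=0$, we get
\[
\Delta_h^ky(0)=\sum_{j=0}^n(S(h)-1)^{n-j}\Delta_h^je(0).
\]
For $j<n$ we have $0<\sigma-3j<3(n-j)$. So \eqref{eq:f} implies
\[
\|(S(h)-1)^{n-j}\Delta_h^jf\|_{L^\infty_tL^2_x}\lsm h^{\frac\sigma3-j}h^j\|\pd_t^jf\|_{L^\infty_tH^{\sigma-3j}_x}\lsm h^{\frac\sigma3}.
\]
For $j=n$ the same bound is the second part of \eqref{eq:f}. Hence
\[
\|\Delta_h^ky(0)\|_{L^2}\lsm h^{1+\sigma/3}\lsm N^{-s-1-\delta}.
\]

By \eqref{eq:coef}, Corollary \ref{cor:dual} applies to \eqref{eq:z} on $I_{kh}$. Using \eqref{eq:G}, we obtain
\[
\|P_N\Delta_h^ku\|_{L^\infty_tL^2_x}\le CN\|z\|_{L^\infty_tL^2_x}\le CN^{-s}c_N+C(\Lambda)N^{-s-\delta},
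\]
with $C$ independent of $\Lambda$. By \eqref{eq:short}, for $t\in I_{kh}$,
\[
\|P_N\Delta_h^ku(t)-(S(h)-1)^kP_Nu(t)\|_{L^2}\lsm N^{-s-\delta}.
\]
On the spectrum of $P_N$ we have $\frac1{64}\le h|\xi|^3\le1$, so $|e^{ih\xi^3}-1|$ is bounded below there. This proves \eqref{eq:env} on $I_{kh}$. One more application of \eqref{eq:short} extends it to $[T-kh,T]$.
\end{proof}

\subsection{The nonlinear estimates}\label{sec:nl}
We now prove Lemma \ref{lem:nl}. The bound for $j=0$ in \eqref{eq:f} follows from Lemma \ref{lem:comp}. For the rest we distinguish two cases.

\subsubsection{The case $s<5$}
Here $k=2$ and $n=1$. The second bound in \eqref{eq:f} follows from \eqref{eq:du}, since $\sigma<\min\{s,3\}$.

Let $E(y,y')=F(y')-F(y)-F'(y)(y'-y)$. Then
\[
G_h(t)=E\big(u(t),u(t+2h)\big)-2E\big(u(t),u(t+h)\big).
\]
Lemma \ref{lem:point} gives $|G_h|\lsm D_{2h}^{1+\beta}+D_h^{1+\beta}$. Since $q'(1+\beta)=q$, Lemma \ref{lem:time} with $r=s$ yields
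\[
\|G_h\|_{L^{q'}_{t,x}}\lsm h^{(1+\beta)\theta}\qquad\text{for every }0<\theta<\min\{\tfrac s3,\tfrac3q\}.
\]
So \eqref{eq:G} holds for small $\delta$, provided that
\[
(1+\beta)s>s+1\qquad\text{and}\qquad\frac{9(1+\beta)}{2+\beta}>s+1 .
\]
The first inequality is our assumption $\beta s>1$. If $\beta=1$, the second says that $s<5$. If $\beta<1$, it follows from $s+1<\beta+\frac92$ and
\[
9(1+\beta)-(2+\beta)(\beta+\tfrac92)=\beta(\tfrac52-\beta)>0 .
\]

\subsubsection{The case $s\ge5$}
Now $n\ge2$, $3n-1\le s<3n+2$ and $p>\frac52$. In particular,
\[
n-1<\frac\sigma3<\frac{s+1}3<p.
\]
As a solution of an ODE in $JL^2$, $u$ is therefore of class $C^n$ in time.

We prove by induction that $\pd_t^ju$ is bounded in $L^\infty_tH_x^{s-3j}$ for $j\le n$, together with the first part of \eqref{eq:f}. Suppose that the bound on $\pd_t^iu$ is known for all $i\le j$, where $j<n$. If $j\ge1$, then $\pd_t^jF(u)$ is a linear combination of terms
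\[
F^{(l)}(u)\,\pd_t^{j_1}u\cdots\pd_t^{j_l}u,\qquad1\le l\le j,\quad j_i\geq1,\quad j_1+\dots+j_l=j .
\]
Since $s-3j\ge2$, the product of the time derivatives is bounded in the algebra $H^{s-3j}$. The factor $F^{(l)}(u)$ is bounded in every H\"older space of order less than $\min\{p-l,s-\frac12\}$. This number exceeds $\sigma-3j$, because $\sigma<p+\frac12$ and $l\le j$. Hence $F^{(l)}(u)$ is a bounded multiplier on $H^{\sigma-3j}$, and $\pd_t^jf$ is bounded in $H^{\sigma-3j}$. For $j=0$ this is already known. The equation now bounds $\pd_t^{j+1}u$ in $H^{s-3j-3}$, which closes the induction.

It follows that, uniformly in time,
\begin{equation}\label{eq:diffs}
\|\Delta_h^ju\|_{L^2\cap L^\infty}\lsm h^j\quad(1\le j<n),\qquad\|\Delta_h^ju\|_{L^2}\lsm h^{\min\{n,s/3\}}\quad(n\le j\le k).
\end{equation}
When $s<3n$, the second bound comes from summing $\min\{1,hM^3\}^nM^{-s}$ over $M$. In addition, all these differences are $O(h)$ in $L^2\cap L^\infty$.

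Let $d\in\{n,k\}$. For $0\le i\le d$, Newton's formula gives
\[
u(t+ih)-u(t)=\sum_{j=1}^d\binom ij\Delta_h^ju(t).
\]
We expand $F(u(t+ih))$ around $u(t)$, keeping the Taylor terms of order $l<p$. The remainder is $O(|u(t+ih)-u(t)|^p)$. The product $\binom i{j_1}\cdots\binom i{j_l}$ is a polynomial in $i$ of degree $j_1+\dots+j_l$. The $d$-th difference in $i$ annihilates it when this degree is less than $d$. Therefore
\[
|\Delta_h^dF(u)-F'(u)\Delta_h^du|\lsm\sum_{2\le l<p}\ \sum_{\substack{1\le j_1,\dots,j_l\le d\\ j_1+\dots+j_l\ge d}}|\Delta_h^{j_1}u|\cdots|\Delta_h^{j_l}u|+\sum_{j=1}^d|\Delta_h^ju|^p .
\]
By \eqref{eq:diffs}, a product in which all indices are less than $n$ is $O(h^d)$ in $L^2_x$. Any other product is $O(h^{\min\{n,s/3\}+1})$, and the last sum is $O(h^p)$.

For $d=k$ this gives
\[
\|G_h\|_{L^\infty_tL^2_x}\lsm h^{\min\{k,\frac s3+1,p\}}.
\]
The exponent exceeds $\frac{s+1}3$, so \eqref{eq:G} holds for small $\delta$. For $d=n$ we get $\|\Delta_h^nf\|_{L^\infty_tL^2_x}\lsm h^{\min\{n,s/3,p\}}\le h^{\sigma/3}$. Lemma \ref{lem:nl} is proved. \qed

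\subsection{Existence and continuous dependence}
Let $\|u_0\|_{H^s}\le R$. For $J=J_K$, the equation \eqref{eq:J} is an ODE in $J_KL^2$ with a locally Lipschitz vector field, and it conserves the $L^2$ norm. So it has a global solution $u^K$ with $u^K(0)=J_Ku_0$.

As long as $\|u^K\|_{L^\infty(I;H^s)}\le\Lambda$ and $T$ is small in terms of $\Lambda$, taking the $\ell^2$ norm of \eqref{eq:env} gives
\[
\|u^K\|_{L^\infty(I;H^s)}\le C_1R+C(\Lambda)T^{\delta/3},
\]
where we may assume $C_1\ge1$. Choose $\Lambda=C_1R+2$, and then $T=T(R)$ so small that the last term is at most $1$. By continuity in time, the bound by $\Lambda$ and the estimate \eqref{eq:env} hold on $[0,T]$ for every $K$.

The functions $u^K$ are bounded in $L^\infty_tH^1_x$ and satisfy \eqref{eq:du}. Hence a subsequence converges locally uniformly to a function $u$. Along it, $J_KF(u^K)$ converges weakly to $F(u)$ in $L^2_{t,x}$. So $u$ solves \eqref{eq:gKdV}, and it satisfies \eqref{eq:env} by weak lower semicontinuity. The right-hand side of \eqref{eq:env} is in $\ell^2$ and does not depend on $t$. Thus $\sum_NP_Nu$ converges in $C([0,T];H^s)$, which proves (1).

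We have already proved (2), and \eqref{eq:Lip} holds after decreasing $T(R)$ if necessary. Finally, suppose that a sequence of data converges in $H^s$. Their envelopes converge in $\ell^2$. By \eqref{eq:env}, the high frequencies of the solutions are uniformly small in $C([0,T];H^s)$. By \eqref{eq:Lip}, the low frequencies converge. This proves (3) and completes the proof of Theorem \ref{thm:wp}. \qed

\section{The proof of Theorems \ref{thm:non} and \ref{thm:lip}}

\subsection{Non-existence in $H^s$, $s\ge\alpha+\frac72$}
As in \cite{CDW,PT}, the obstruction is the singularity of $F(u)$ at a simple zero. We detect it with a test function that moves with the zero.

\begin{proof}[\bf Proof of Theorem \ref{thm:non}]
Let $s=p+\frac52$, and suppose that $u\in L^\infty([0,T];H^s)$ is a solution. Since $s>\frac72$, the function $\pd_tu=-\pd_x^3u-F'(u)\pd_xu$ is bounded. So $u$ is Lipschitz, and $\pd_xu$ is continuous by interpolation. After decreasing $T$, there is a Lipschitz curve $X(t)$ with $X(0)=x_0$ such that
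\[
u(t,X(t))=0,\qquad\iota\,\pd_xu(t,X(t))\ge c>0,
\]
where $\iota=\sgn u_0'(x_0)$.

Fix an integer $\ell>s$. Since $F$ is not a polynomial, there is $\Phi\in C_c^\infty(\R)$ such that $\varphi=\Phi^{(\ell)}$ satisfies
\[
\Gamma:=\int_\R F(\iota y)\varphi'(y)\,dy\ne0 .
\]
For large $N$ put $\varphi_N(t,x)=\varphi(N(x-X(t)))$. For $0\le\mu<\ell$ we have
\[
|\widehat\varphi(\eta)|\lsm|\eta|^\mu\min\{1,|\eta|\}^{\ell-\mu}\langle\eta\rangle^{-1}.
\]
So for $g\in H^\mu(\R)$, Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:test}
|\langle g,\varphi_N\rangle|\lsm N^{-\mu-\frac12}\varepsilon_N(g),\qquad\varepsilon_N(g)=\big\|\min\{1,|\xi|/N\}^{\ell-\mu}|\xi|^\mu\widehat g\big\|_{L^2}.
\end{equation}
Here $\varepsilon_N(g)\lsm\|g\|_{H^\mu}$, and $\varepsilon_N(g)\to0$ as $N\to\infty$. On $\T$ we apply this after multiplying $g$ by a fixed cut-off.

Testing the equation against $\varphi_N$ gives
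\[
\int_0^T\langle F(u),\pd_x\varphi_N\rangle\,dt=\Big[\langle u,\varphi_N\rangle\Big]_0^T-\int_0^TX'(t)\langle\pd_xu,\varphi_N\rangle\,dt+\int_0^T\langle\pd_x^3u,\varphi_N\rangle\,dt .
\]
By \eqref{eq:test}, the first two terms on the right are $O(N^{-p-2})$. The third is $o(N^{-p})$, by \eqref{eq:test} with $\mu=p-\frac12$ and dominated convergence. On the other hand, $F$ is positively homogeneous of degree $p$, so
\begin{align*}
N^p\int_0^T\langle F(u),\pd_x\varphi_N\rangle\,dt&=\int_0^T\!\!\int_\R F\big(Nu(t,X(t)+y/N)\big)\varphi'(y)\,dy\,dt\\
&\longrightarrow\Gamma\int_0^T|\pd_xu(t,X(t))|^p\,dt\ne0 .
\end{align*}
This is a contradiction.
\end{proof}

\subsection{Failure of Lipschitz dependence for $s<\frac1\alpha$}
We use the dependence of the speed of a travelling wave on its amplitude, a mechanism familiar from \cite{KPV01}.

\begin{proof}[\bf Proof of Theorem \ref{thm:lip}]
Fix an integer $\ell\ge\max\{2,s\}$. We look for $\Phi=2+\cos y+\Psi$, where $\Psi\in H^\ell(\T)$ is even and orthogonal to $1$ and $\cos y$, such that
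\begin{equation}\label{eq:tw}
\Phi''+\omega(\Phi-2)+\mu\Big(F(\Phi)-\frac1{2\pi}\int_\T F(\Phi)\,dy\Big)=0 .
\end{equation}
The point $(\Psi,\omega,\mu)=(0,1,0)$ is a solution. Near it $\Phi$ is positive, so the left-hand side is a smooth map into the even functions of mean zero in $H^{\ell-2}$. Its derivative with respect to $(\Psi,\omega)$ at this point is
\[
(\dot\Psi,\dot\omega)\mapsto\dot\Psi''+\dot\Psi+\dot\omega\cos y,
\]
which is an isomorphism. The implicit function theorem gives a smooth curve $(\Phi_\mu,\omega(\mu))$ for small $\mu$. Each $\Phi_\mu$ is positive, and is smooth by \eqref{eq:tw}. Pairing \eqref{eq:tw} with $\cos y$, we find
\[
\omega'(0)=-\frac1\pi\int_\T F'(2+\cos y)\sin^2y\,dy\ne0 .
\]

For an integer $N\geq1$ and a small $\epsilon>0$, the function
\[
u_\epsilon(t,x)=\epsilon\,\Phi_\mu\big(Nx+N^3\omega(\mu)t\big),\qquad\mu=\epsilon^\alpha N^{-2},
\]
solves \eqref{eq:gKdV}, and $\|u_\epsilon(t)\|_{H^s}\lsm\epsilon N^s$. Moreover,
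\[
\pd_\epsilon u_\epsilon=\big(\Phi_\mu+\alpha\mu\,\pd_\mu\Phi_\mu+\alpha tN\epsilon^\alpha\omega'(\mu)\Phi_\mu'\big)\big(Nx+N^3\omega(\mu)t\big).
\]
Take $\epsilon=N^{-s_1}$ with $s<s_1<\frac1\alpha$, and let $N\to\infty$. Then $\epsilon N^s\to0$ and $\|\pd_\epsilon u_\epsilon(0)\|_{L^2}\sim1$, whereas
\[
\|\pd_\epsilon u_\epsilon(T)\|_{L^2}\sim TN^{1-\alpha s_1}\to\infty .
\]
The pairs $u_\epsilon,u_{\epsilon'}$, with $\epsilon'$ sufficiently close to $\epsilon$ for each $N$, have the required properties.
\end{proof}

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{lem:root}]
Write $g=f'$ and $\mathcal N=\mathcal N(f)$. For $H>0$ let
\[
E_H=\{t\in I:|f(t)|\le H|g(t)|\},\qquad\Sigma(H)=\int_{E_H}|g|^q\,dt .
\]
We claim that
\begin{equation}\label{eq:sub}
\Sigma(H)\lsm H^{q\kappa}\mathcal N .
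\end{equation}
Let $L\ge8$ be a constant to be chosen. If $LH>T$, then $\Sigma(H)\le T^{q\kappa}\mathcal N\le(LH)^{q\kappa}\mathcal N$.

Suppose that $LH\le T$, and divide $I$ into intervals $Q$ of equal length $\ell\in[LH/2,LH]$. Let $m_Q$ be the mean of $g$ on $Q$, and let $\omega_Q^q$ be the mean of $|g-m_Q|^q$ on $Q$. By Jensen's inequality,
\[
\sum_Q\ell\,\omega_Q^q\le\ell^{q\kappa}\mathcal N.
\]
If $|m_Q|\le L\omega_Q$, then $\int_Q|g|^q\lsm L^q\ell\,\omega_Q^q$.

Now let $|m_Q|>L\omega_Q$, and put $Q^*=\{t\in Q:|g-m_Q|\le\frac12|m_Q|\}$. Chebyshev's inequality gives $|Q^*|\ge\ell/2$. Off $Q^*$ we have $|g|\le3|g-m_Q|$, so $\int_{Q\setminus Q^*}|g|^q\le3^q\ell\,\omega_Q^q$.

On $Q$, the function $f$ differs from an affine function of slope $m_Q$ by at most $\ell\,\omega_Q\le H|m_Q|$. On $E_H\cap Q^*$ we have $|f|\le\frac32H|m_Q|$, so the affine function is at most $\frac52H|m_Q|$ in absolute value there. Hence $|E_H\cap Q^*|\le5H$. If this set is not empty, then $|f|\le(L+4)H|m_Q|$ on all of $Q$, and so $Q^*\subset E_{4LH}$. In either case,
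\[
\int_{E_H\cap Q^*}|g|^q\le\frac{20\cdot3^q}L\int_{E_{4LH}\cap Q^*}|g|^q .
\]
Summing over $Q$, we obtain
\[
\Sigma(H)\le\frac{20\cdot3^q}L\,\Sigma(4LH)+C_LH^{q\kappa}\mathcal N .
\]
Since $q\kappa<1$, we can fix $L$ so that $20\cdot3^qL^{-1}(4L)^{q\kappa}\le\frac12$. We iterate the last inequality until the argument of $\Sigma$ exceeds $T/L$. This proves \eqref{eq:sub}.

We now decompose according to the dyadic size of $|g|/|f|$. As $\theta-1<\kappa$ and $T\le1$,
\[
\int_{\{f\ne0\}}|g|^{q\theta}|f|^{q(1-\theta)}\,dt\le\int_I|g|^q\,dt+\sum_{j\ge0}2^{(j+1)q(\theta-1)}\Sigma(2^{-j})\lsm\mathcal N .
\]
Recall that $g=0$ almost everywhere on $\{f=0\}$. Applying the chain rule to $\sgn(f)\big((|f|+\epsilon)^{1/\theta}-\epsilon^{1/\theta}\big)$ and letting $\epsilon\to0$ gives
\[
|\Delta_hV_\theta(f)(t)|\le\int_t^{t+h}\mathbf 1_{\{f\ne0\}}|f|^{\frac1\theta-1}|g|\,dt'.
\]
The integrand has $L^{q\theta}(I)$ norm $O(\mathcal N^{1/(q\theta)})$, and Minkowski's inequality completes the proof.
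\end{proof}

\end{document}
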